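\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\title[Weighted nonlocal operators: a short proof]{Weighted nonlocal operators in semi-supervised learning: a short proof of well-posedness and localization}
\author{Claude}
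\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du and Scott introduced a nonlocal model of semi-supervised learning whose energy carries a power weight at the labeled set. They proved that the Dirichlet problem is well-posed for a range of exponents, and that its solutions converge to the solution of a weighted local problem as the horizon vanishes. We give a short, self-contained proof for the full range. It splits a function of finite energy into a Sobolev function and a small remainder, and then applies Hardy's inequality and uniform convexity. The convergence is obtained in the energy norm.
\end{abstract}

\maketitle

\section{Introduction}

Semi-supervised learning seeks labels for a large data set of which only a few points are labeled. A standard method minimizes a graph Dirichlet energy among all extensions of the known labels \cite{ZGL}. If the data set grows while the labeled set stays fixed, the minimizers may become nearly constant, with spikes at the labeled points \cite{NSZ}. One remedy is to raise the exponent of the energy above the dimension \cite{ST}. Another, due to Calder and Slep\v{c}ev \cite{CS}, is to insert a weight that is singular at the labeled points.

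Du and Scott \cite{DS} combined the two remedies in a nonlocal continuum model. Its interaction radius is $\delta\eta$, where $\eta$ is the distance to the boundary, as in the heterogeneous localization of \cite{TD,SD}. Their main result is that the model is well-posed and converges to a weighted $p$-Laplace problem as $\delta\to0$. The proof develops density, trace and embedding theorems for weighted Sobolev spaces, using Muckenhoupt weights, and transfers them to the nonlocal spaces. It then obtains the limit from a comparison of horizons, a weighted compactness theorem, a second mollification, a localization argument from \cite{Po}, and $\Gamma$-convergence. A related program for transmission problems appears in \cite{DHMST}. For unweighted quadratic problems with $H^2$ solutions, Han, Scott and Tian \cite{HST} proved rates of convergence in the energy norm.

The objective of this paper is to prove the result of Du and Scott without that theory. We show that the functions of finite energy are exactly the sums
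\[
u=v+\delta\eta h,\qquad \nabla v \text{ and } h \text{ in a weighted } L^p \text{ space},
\]
with estimates uniform in $\delta$. The remainder $\delta\eta h$ does not affect the labels, and its difference quotients tend weakly to zero. Hence coercivity, traces and the identification of the limit all reduce to statements about $v$. Each minimizer solves a nearest-point problem in one fixed $L^p$ space, so uniform convexity turns weak convergence into strong convergence. No compactness theorem for weighted or nonlocal spaces is needed.

Several ingredients come from earlier work. The function $v$ is the boundary-localized convolution of Scott and Du \cite{SD}, a mollifier with variable step in the sense of Burenkov \cite{Bu}. Its estimates, the change of variables in Lemma~\ref{lem:shift}, and the passage from the local to the nonlocal Hardy inequality are in \cite{DS}; we reprove them in a few lines each. The splitting is an analogue of the equivalence between moduli of smoothness and $K$-functionals \cite{JS,DT}. For a constant horizon, weak limits of difference quotients were used by Andreu, Maz\'on, Rossi and Toledo \cite{AMRT}. The last step follows Mosco's scheme \cite{Mo}. Our contribution is to use the splitting in both directions and to compute the weak limit from it.

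\subsection{The variational problem}

Let $d\ge1$ and $1<p<\infty$. Let $\Omega^*\subset\R^d$ be a bounded Lipschitz domain, let $\Gamma\subset\overline{\Omega^*}$ be finite and nonempty, and let $\Omega=\Omega^*\setminus\Gamma$. Put
\[
\eta(x)=\dist(x,\R^d\setminus\Omega),\qquad d_\Gamma(x)=\dist(x,\Gamma),
\]
so that $\eta\le d_\Gamma$. For a weight $\gamma$ and a kernel $\rho$ specified below, the nonlocal and local energies are
\begin{align*}
\cE_\delta(u)&=\frac1p\int_\Omega\int_\Omega \rho\Big(\frac{|y-x|}{\delta\eta(x)}\Big)\frac{|u(y)-u(x)|^p}{\gamma(x)^\beta(\delta\eta(x))^{d+p}}\dd y\dd x,
&\cE_0(u)&=\frac1p\int_\Omega\frac{|\nabla u|^p}{\gamma^{\beta}}\dd x .
\end{align*}
Write $L^p(\Omega;\alpha)=L^p(\Omega,\gamma^{-\alpha}\dd x)$, with norm $\|\cdot\|_\alpha$. Define the seminorms
\[
[u]_\delta^p=\int_\Omega\int_{B(x,\delta\eta(x))}\frac{|u(y)-u(x)|^p}{\gamma(x)^\beta(\delta\eta(x))^{d+p}}\dd y\dd x,
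\qquad [u]_0=\|\nabla u\|_\beta ,
\]
where $[u]_0=\infty$ unless $u\in W^{1,p}_{\rm loc}(\Omega)$. For $\delta\ge0$ let
\[
\fW_\delta=\{u\in L^p(\Omega;\beta):[u]_\delta<\infty\},\qquad
\fV_\delta=\{u\in L^p(\Omega;\beta+p):[u]_\delta<\infty\},
\]
with norms $\|u\|_\beta+[u]_\delta$ and $\|u\|_{\beta+p}+[u]_\delta$. These spaces are complete (for $\delta>0$, by Fatou's lemma). Up to a normalizing constant they are the spaces $\mathfrak W^p[\delta](\Omega;\beta)$ and $\mathfrak V^p[\delta](\Omega;\beta)$ of \cite{DS} when $\delta>0$. For $\delta=0$ they are $W^{1,p}(\Omega;\beta)$ and $V^{1,p}(\Omega;\beta)$.

Given labels $g:\Gamma\to\R$, the problem is
\begin{equation}\label{eq:P}
\text{minimize }\cE_\delta(u)\text{ over }u\in\fW_\delta\text{ subject to }u=g\text{ on }\Gamma. \tag{$\mathrm P_\delta$}
\end{equation}
The constraint means that $\fint_{\Omega\cap B(x_0,\eps)}|u-g(x_0)|\dd x\to0$ as $\eps\to0$, for each $x_0\in\Gamma$. Proposition~\ref{prop:labels} shows that this is the admissible class used in \cite{DS}.

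\subsection{Assumptions on the weight, the horizon and the kernel}

Let $B$ be the unit ball. We assume the following.
\begin{itemize}
\item[$(\mathrm A_\gamma)$] $\gamma$ is continuous on $\overline\Omega$, and $\kappa_0^{-1}d_\Gamma\le\gamma\le\kappa_0d_\Gamma$ for some $\kappa_0\ge1$.
\item[$(\mathrm A_\delta)$] $0\le\delta\le1/3$.
\item[$(\mathrm A_\rho)$] $\rho:[0,\infty)\to[0,\infty)$ is nonincreasing, vanishes on $[1,\infty)$, and satisfies $\int_B\rho(|z|)|z\cdot e|^p\dd z=1$ for unit vectors $e$.
\end{itemize}
In particular $\rho$ is bounded, and $\rho(r_0)>0$ for some $r_0\in(0,1)$. The hypotheses of \cite{DS} imply these. The normalization there, $\int_B\rho(|z|)|z|^p\dd z=\overline C_{d,p}$, is the same as ours, because $1/\overline C_{d,p}$ is the mean of $|\omega\cdot e|^p$ over the unit sphere.

Constants $C$ depend only on $d,p,\beta,\rho,\kappa_0,\Omega^*$ and $\Gamma$. They never depend on $\delta$.

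\subsection{Main results}

The following two theorems contain \cite[Theorems 1.1 and 1.2]{DS}.

\begin{theorem}\label{thm:wp}
Let $d-p<\beta<d$. For every $\delta\in[0,1/3]$, problem \eqref{eq:P} has a unique solution $u_\delta$.
\end{theorem}

\begin{theorem}\label{thm:loc}
Let $d-p<\beta<d$. As $\delta\to0$,
\begin{equation}\label{eq:main}
\|u_\delta-u_0\|_{\beta+p}+[u_\delta-u_0]_\delta\to0\qquad\text{and}\qquad\cE_\delta(u_\delta)\to\cE_0(u_0).
\end{equation}
In particular, $u_\delta\to u_0$ strongly in $L^p(\Omega;\beta)$.
\end{theorem}

The last sentence is the conclusion of \cite{DS}. The convergence of the two terms on the left of \eqref{eq:main} is stronger.

\begin{remark}\label{rem:tools}
Besides elementary properties of $L^p$ spaces, weak derivatives and bi-Lipschitz changes of variables, the proofs use two textbook facts.
\begin{enumerate}
\item[(a)] Poincar\'e's inequality: if $E\subset\Omega^*$ has positive measure, then $\|f\|_{L^p}\le C_E\|\nabla f\|_{L^p}$ for all $f\in W^{1,p}(\Omega^*)$ that vanish on $E$.
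\item[(b)] Uniform convexity: in any $L^p$ space with $1<p<\infty$, a closed subspace contains exactly one point nearest to a given point. Moreover, weak convergence together with convergence of the norms implies strong convergence \cite[Proposition 3.32]{Br}.
\end{enumerate}
\end{remark}

The splitting also gives the graph limit of \cite[Theorem 1.5]{DS}. Let $T_n:\Omega\to\overline\Omega$ be Borel maps, and let $\tau_n>0$ satisfy
\[
\tau_n\to0,\qquad c_n:=2\|T_n-\mathrm{Id}\|_{L^\infty}/\tau_n\to0 .
\]
In the application, $T_n$ transports the uniform measure to the empirical measure of the data \cite{GS}. Put $r_n=\delta\max\{\eta,\tau_n\}$ and $\gamma_n=\max\{\gamma,\tau_n\}$. As in \cite[Section 7]{DS}, the graph energy of a function on $\Omega$ is
\[
\cG_n(u)=\frac1{|\Omega|^2}\int_\Omega\int_\Omega k_n(x,y)|u(x)-u(y)|^p\dd y\dd x,\qquad
k_n(x,y)=\frac{\rho\big(|T_nx-T_ny|/r_n(T_nx)\big)}{\gamma_n(T_nx)^\beta\, r_n(T_nx)^{d+p}} .
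\]

\begin{theorem}\label{thm:graph}
Let $d\ge2$, $d-p<\beta<d$, $\beta\ge0$, $0<\delta\le1/3$ and $u\in\fW_\delta$. Then $\cG_n(u)\le C\|u\|_{\fW_\delta}^p$ whenever $c_n\le\delta/4$, and $\cG_n(u)\to p|\Omega|^{-2}\cE_\delta(u)$ as $n\to\infty$.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:local} proves the local Hardy inequality, and Section~\ref{sec:nonlocal} proves the splitting. Theorems~\ref{thm:wp} and~\ref{thm:loc} follow in Sections~\ref{sec:wp} and~\ref{sec:limit}. The later sections are not needed for these two theorems: Section~\ref{sec:dim} treats labeled sets of positive dimension, and Section~\ref{sec:graph} proves Theorem~\ref{thm:graph}. In Sections~\ref{sec:local}--\ref{sec:limit} we assume $d-p<\beta<d$.

\section{Local weighted Sobolev spaces}\label{sec:local}

The classical proof of Hardy's inequality \cite[Theorem 330]{HLP} by dilations also produces the trace.

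\begin{lemma}\label{lem:cone}
Let $A\subset\R^m\setminus\{0\}$ be nonempty, bounded, open and connected, with $tA\subset A$ for $0<t<1$. Suppose that $s:=(\beta+p-m)/p>0$, that $v\in W^{1,p}_{\rm loc}(A)$, and that $N^p:=\int_A|\nabla v|^p|y|^{-\beta}\dd y<\infty$. Then $\int_A|v-c|^p|y|^{-\beta-p}\dd y$ is finite for exactly one constant $c$, and it is then at most $(N/s)^p$.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|_\alpha$ is the norm of $L^p(A,|y|^{-\alpha}\dd y)$. Scaling gives $\|(\nabla v)(r\,\cdot)\|_\beta\le r^{s-1}N$ for $0<r<1$. Put $v_t(y)=v(ty)$. For almost every $y$,
\[
v(y)-v_t(y)=\int_t^1y\cdot(\nabla v)(ry)\dd r .
\]
By Minkowski's inequality and $\int_0^1r^{s-1}\dd r=1/s$, the right side converges in $\|\cdot\|_{\beta+p}$, as $t\to0$, to a function $w$ with $\|w\|_{\beta+p}\le N/s$. Thus $v_t\to v-w$ in $L^p_{\rm loc}(A)$. Since $\|\nabla v_t\|_\beta\le t^sN\to0$, the limit $v-w$ is a constant $c$. It is unique because $A$ contains an open cone with vertex $0$, truncated at some radius, on which $|y|^{-\beta-p}$ is not integrable.
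\end{proof}

Near a point of $\Gamma$, the set $\Omega$ is a punctured ball or a bi-Lipschitz image of a half-ball. If $d=1$, we count the two halves of a punctured ball separately. This gives sets $U_1,\dots,U_J\subset\Omega$, attached to points $x_1,\dots,x_J\in\Gamma$, such that $d_\Gamma(x)=|x-x_j|$ on $U_j$ and
\begin{equation}\label{eq:cover}
U:=\textstyle\bigcup_jU_j\supset\Omega\cap\{d_\Gamma<2R\}\qquad\text{for some }R>0.
\end{equation}
Apply Lemma~\ref{lem:cone} with $m=d$ in each chart. If $[v]_0<\infty$, there is a unique constant $a_j$ with $v-a_j\in L^p(U_j;\beta+p)$, and
\begin{equation}\label{eq:chart}
\|v-a_j\|_{L^p(U_j;\beta+p)}\le C\|\nabla v\|_\beta .
\end{equation}

\begin{theorem}\label{thm:hardy}
For all $v\in\fV_0$ we have $\|v\|_{\beta+p}\le C\|\nabla v\|_\beta$.
\end{theorem}

\begin{proof}
Here every $a_j$ is zero, so
\begin{equation}\label{eq:near}
\|v\|_{L^p(U;\beta+p)}\le C\|\nabla v\|_\beta .
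\end{equation}
Let $\chi$ be a Lipschitz function equal to $0$ on $\{d_\Gamma\le R\}$ and to $1$ on $\{d_\Gamma\ge2R\}$. On $\Omega\cap\{d_\Gamma\ge R\}$ the weight $\gamma$ is comparable to $1$. Hence $\chi v\in W^{1,p}(\Omega^*)$, and $\|\nabla(\chi v)\|_{L^p}\le C\|\nabla v\|_\beta$ by \eqref{eq:cover} and \eqref{eq:near}. Poincar\'e's inequality gives the same bound for $\|\chi v\|_{L^p}$. This controls $v$ on $\Omega\setminus U$, where $\chi=1$.
\end{proof}

\section{Nonlocal weighted function spaces}\label{sec:nonlocal}

Let $Y$ and $Y_\rho$ be the $L^p$ spaces on $\Omega\times B$ for the measures $\gamma(x)^{-\beta}\dd x\dd z$ and $\gamma(x)^{-\beta}\rho(|z|)\dd x\dd z$. The natural map $Y\to Y_\rho$ is bounded, so it preserves strong and weak convergence. Define
\[
S_tf(x,z)=f(x+t\eta(x)z),\qquad D_\delta u=\frac{S_\delta u-u}{\delta\eta}\quad(\delta>0),\qquad D_0u=z\cdot\nabla u .
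\]
The substitution $y=x+\delta\eta(x)z$, and the normalization of $\rho$ when $\delta=0$, give
\begin{equation}\label{eq:energy}
p\,\cE_\delta(u)=\|D_\delta u\|_{Y_\rho}^p\quad(\delta\ge0),\qquad [u]_\delta=\|D_\delta u\|_Y\quad(\delta>0).
\end{equation}

\subsection{Shifts and the splitting}

\begin{lemma}\label{lem:shift}
For $0\le t\le1/3$ we have $\|S_tf\|_Y\le C\|f\|_\beta$, and $S_tf\to f$ in $Y$ as $t\to0$ for every $f\in L^p(\Omega;\beta)$. If $t_n\to0$ and $f_n\wto f$ in $L^p(\Omega;\beta)$, then $S_{t_n}f_n\wto f$ in $Y$.
\end{lemma}

\begin{proof}
Fix $z\in B$. The map $\Phi_{t,z}(x)=x+t\eta(x)z$ is the identity plus a contraction, so it is a bi-Lipschitz bijection of $\R^d$. It fixes every point outside $\Omega$, and therefore maps $\Omega$ onto $\Omega$. Its Jacobian $1+tz\cdot\nabla\eta$ lies in $[1-t,1+t]$. It changes each of $\eta$ and $d_\Gamma$ by a factor in the same interval. A change of variables now gives the bound. The strong convergence is clear for $f\in C_c(\Omega)$, and the bound extends it to all $f$.

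For the last claim, let $\varphi\in C_c(\Omega\times B)$ and put $\varphi_n(x,z)=\varphi(\Phi_{t_n,z}(x),z)\det\nabla\Phi_{t_n,z}(x)$. Then
\[
\iint(S_{t_n}f_n)\,\varphi_n\dd x\dd z=\iint f_n\varphi\dd x\dd z\longrightarrow\iint f\varphi\dd x\dd z .
\]
Also $\varphi_n\to\varphi$ in $L^\infty$, with supports in a fixed compact subset of $\Omega\times B$. Since $S_{t_n}f_n$ is bounded in $Y$, we may replace $\varphi_n$ by $\varphi$ on the left. Such $\varphi$ are dense in the dual of $Y$.
\end{proof}

For $\delta>0$, $v\in W^{1,p}_{\rm loc}(\Omega)$ and measurable $h$, we have almost everywhere
\begin{equation}\label{eq:identity}
D_\delta v=\int_0^1z\cdot S_{t\delta}\nabla v\dd t,\qquad
D_\delta(\delta\eta h)=\frac{S_\delta\eta}{\eta}\,S_\delta h-h,\qquad
\Big|\frac{S_\delta\eta}{\eta}-1\Big|\le\delta .
\end{equation}
The first identity is the fundamental theorem of calculus, extended from smooth functions by local mollification. The other two statements are immediate. Since $\eta\le\kappa_0\gamma$, we also have
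\begin{equation}\label{eq:rem}
\|\delta\eta h\|_{\beta+p}\le\kappa_0\delta\|h\|_\beta .
\end{equation}

\begin{theorem}[Splitting]\label{thm:split}
Let $0<\delta\le1/3$.
\begin{enumerate}
\item[1)] For $v\in W^{1,p}_{\rm loc}(\Omega)$ and measurable $h$, we have $[v+\delta\eta h]_\delta\le C(\|\nabla v\|_\beta+\|h\|_\beta)$.
\item[2)] Every $u\in L^p_{\rm loc}(\Omega)$ can be written as $u=v+\delta\eta h$, with $v$ locally Lipschitz in $\Omega$ and $\|\nabla v\|_\beta+\|h\|_\beta\le C\|D_\delta u\|_{Y_\rho}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1) follows from \eqref{eq:identity} and the bound in Lemma~\ref{lem:shift}.

For item 2), fix $\psi\in C_c^\infty(B(0,r_0))$ with $\int\psi=1$. The function $F(x,r)=\int\psi(z)u(x+rz)\dd z$ is smooth on $\{0<r<\eta(x)\}$, with
\[
\nabla_xF=-\frac1r\int\nabla\psi(z)\,u(x+rz)\dd z,\qquad
\partial_rF=-\frac1r\int\dv(z\psi(z))\,u(x+rz)\dd z .
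\]
Both kernels have integral zero, so $u(x+rz)$ may be replaced by $u(x+rz)-u(x)$. Put $v(x)=F(x,\delta\eta(x))$ and $h=(u-v)/(\delta\eta)$. Then $v$ is locally Lipschitz, and almost everywhere
\[
\nabla v=-\int\big(\nabla\psi+\delta\dv(z\psi)\nabla\eta\big)D_\delta u\dd z,\qquad h=-\int\psi\,D_\delta u\dd z .
\]
Since $|\nabla\eta|\le1$, and $\rho(|z|)\ge\rho(r_0)$ on the support of $\psi$, H\"older's inequality gives
\[
|\nabla v(x)|^p+|h(x)|^p\le C\int_B\rho(|z|)|D_\delta u(x,z)|^p\dd z .
\]
Multiply by $\gamma(x)^{-\beta}$ and integrate.
\end{proof}

For $\delta=0$, the splitting of $u$ means $v=u$ and $h=0$. Item 1) shows that $\fW_0\subset\fW_\delta$ and $\fV_0\subset\fV_\delta$. The two items together show that
\begin{equation}\label{eq:equiv}
C^{-1}[u]_\delta\le\|D_\delta u\|_{Y_\rho}\le C[u]_\delta .
\end{equation}

\subsection{Hardy's inequality and the labels}

\begin{theorem}\label{thm:nlhardy}
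Let $u\in\fV_\delta$, with splitting $u=v+\delta\eta h$. Then $v\in\fV_0$ and
\[
\|u\|_{\fV_\delta}+\|v\|_{\fV_0}+\|h\|_\beta\le C\|D_\delta u\|_{Y_\rho}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:rem}, $v=u-\delta\eta h$ lies in $L^p(\Omega;\beta+p)$, so Theorem~\ref{thm:hardy} applies to $v$. Combine it with Theorem~\ref{thm:split}, \eqref{eq:rem} and \eqref{eq:equiv}.
\end{proof}

Let $G=\sum_{x_0\in\Gamma}g(x_0)\theta_{x_0}$, where $\theta_{x_0}$ is a fixed smooth function equal to $1$ near $x_0$ and to $0$ near the other points of $\Gamma$. Since $\beta<d$, we have $G\in\fW_0$.

\begin{proposition}\label{prop:labels}
For each $u\in\fW_\delta$ and each $j$, there is a constant $a_j$ with $|a_j|\le C\|u\|_{\fW_\delta}$ such that $\fint_{U_j\cap B(x_j,\eps)}|u-a_j|\dd x\to0$ as $\eps\to0$. The admissible class of \eqref{eq:P} is $G+\fV_\delta$.
\end{proposition}

\begin{proof}
Split $u=v+\delta\eta h$ and take $a_j$ from \eqref{eq:chart}. By \eqref{eq:rem},
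\[
\|u-a_j\|_{L^p(U_j;\beta+p)}\le C[u]_\delta .
\]
The triangle inequality in $L^p(U_j;\beta)$ then bounds $|a_j|$. For small $\eps$ we have $|U_j\cap B(x_j,\eps)|\ge\eps^d/C$, so
\[
\fint_{U_j\cap B(x_j,\eps)}|u-a_j|^p\dd x\le C\eps^{\beta+p-d}[u]_\delta^p\to0 .
\]
Thus $u=g$ on $\Gamma$ if and only if $a_j=g(x_j)$ for all $j$. As $\gamma^{-\beta-p}$ is not integrable near $x_j$, this holds if and only if $u-G\in L^p(\Omega;\beta+p)$. Finally, $G\in\fW_\delta$ and $\fV_\delta\subset\fW_\delta$.
\end{proof}

\begin{remark}
The class $G+\fV_\delta$ is the one in \cite[(4.1)]{DS}. The traces in \cite{DS} are limits of averages, weighted by $\gamma^{-\beta}$ when $\beta<0$. The estimate above holds for weighted averages as well, so these traces are the numbers $a_j$. The only exception is an interior label in dimension one. There a function may jump, and both formulations of the problem prescribe its two one-sided values.
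\end{remark}

\section{The nonlocal variational problem}\label{sec:wp}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
By Proposition~\ref{prop:labels} and \eqref{eq:energy}, we must minimize $\|D_\delta G+D_\delta f\|_{Y_\rho}$ over $f\in\fV_\delta$. By \eqref{eq:equiv} and Theorem~\ref{thm:nlhardy}, $D_\delta$ is an isomorphism of the Banach space $\fV_\delta$ onto a closed subspace of $Y_\rho$. That subspace has exactly one point nearest to $-D_\delta G$.
\end{proof}

\section{Variational convergence in the localization limit}\label{sec:limit}

\begin{proposition}\label{prop:limit}
Let $\delta_n\to0$, with $\delta_n>0$.
\begin{enumerate}
\item[1)] If $u\in\fW_0$, then $D_{\delta_n}u\to D_0u$ strongly in $Y$.
\item[2)] If $f_n\in\fV_{\delta_n}$ and $\sup_n\cE_{\delta_n}(f_n)<\infty$, then there is $f\in\fV_0$ such that, along a subsequence, $f_n\wto f$ in $L^p(\Omega;\beta+p)$ and $D_{\delta_n}f_n\wto D_0f$ in $Y$.
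\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:identity} and Lemma~\ref{lem:shift}, $\|D_{\delta_n}u-D_0u\|_Y\le\sup_{t\le\delta_n}\|S_t\nabla u-\nabla u\|_Y\to0$.

For item 2), split $f_n=v_n+\delta_n\eta h_n$. By Theorem~\ref{thm:nlhardy} and reflexivity, a subsequence satisfies $v_n\wto f$ in $\fV_0$ and $h_n\wto h$ in $L^p(\Omega;\beta)$. By \eqref{eq:rem}, $f_n\wto f$ in $L^p(\Omega;\beta+p)$. Now \eqref{eq:identity} and Lemma~\ref{lem:shift} give
\[
D_{\delta_n}f_n=\int_0^1z\cdot S_{t\delta_n}\nabla v_n\dd t+\frac{S_{\delta_n}\eta}{\eta}\,S_{\delta_n}h_n-h_n
\;\wto\;z\cdot\nabla f+h-h=D_0f .
\]
For the integral, pair with an element of the dual of $Y$ and use bounded convergence in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
It suffices to prove \eqref{eq:main} along a subsequence of an arbitrary sequence $\delta_n\to0$. Write $u_n=u_{\delta_n}$ and $D_n=D_{\delta_n}$. Since $\fV_0\subset\fV_{\delta_n}$, the function $u_0$ is admissible for every $\delta_n$. Minimality and item 1) of Proposition~\ref{prop:limit} give
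\[
\|D_nu_n\|_{Y_\rho}\le\|D_nu_0\|_{Y_\rho}\to\|D_0u_0\|_{Y_\rho}.
\]
Hence item 2) applies to $f_n=u_n-u_0$. Along a subsequence, $D_nu_n\wto D_0(u_0+f)$ in $Y_\rho$ for some $f\in\fV_0$, and so
\[
\|D_0(u_0+f)\|_{Y_\rho}\le\liminf_n\|D_nu_n\|_{Y_\rho}\le\limsup_n\|D_nu_n\|_{Y_\rho}\le\|D_0u_0\|_{Y_\rho}.
\]
The function $u_0+f$ is admissible for the local problem, whose only solution is $u_0$. Therefore $f=0$, and equality holds throughout. This proves the convergence of the energies. By uniform convexity it also shows that $D_nu_n\to D_0u_0$ strongly in $Y_\rho$. Since $D_nu_0$ has the same limit, Theorem~\ref{thm:nlhardy} yields
\[
\|u_n-u_0\|_{\fV_{\delta_n}}\le C\|D_nu_n-D_nu_0\|_{Y_\rho}\to0. \qedhere
\]
\end{proof}

\begin{remark}
Proposition~\ref{prop:limit} also contains the $\Gamma$-limit in \cite[Proposition 5.4]{DS}. Item 2), applied after subtracting $G$, gives the lower bound. Item 1) shows that constant sequences are recovery sequences.
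\end{remark}

\section{The case of general dimension}\label{sec:dim}

Now let $\Omega=\Omega^*$, let $\Gamma\subset\partial\Omega$ be closed and nonempty, and let $1\le\ell\le d-1$. We assume that $(\Omega,\Gamma)$ belongs to the class $\mathcal A(d,\ell)$ of \cite{DS}. This means that each $x_0\in\Gamma$ has an open neighborhood $O$ and a bi-Lipschitz map $\varphi$ of $O\cap\Omega$ onto $(0,1)^d$ whose continuous extension takes $\Gamma\cap\overline{O\cap\Omega}$ onto $[0,1]^\ell\times\{0\}^{d-\ell}$. The other assumptions and definitions are unchanged.

\begin{theorem}\label{thm:dim}
Let $\beta>d-\ell-p$ and $G\in\fW_0$. For each $\delta\in[0,1/3]$, the energy $\cE_\delta$ has a unique minimizer $u_\delta$ in $G+\fV_\delta$, and \eqref{eq:main} holds.
\end{theorem}

This contains \cite[Theorem 6.8]{DS}, where $\beta<d-\ell$ and $G$ is an extension of the prescribed data.

\begin{proof}
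Once the admissible class is given as $G+\fV_\delta$, the preceding proofs use the finiteness of $\Gamma$ and the range of $\beta$ only to establish \eqref{eq:cover} and \eqref{eq:near}. It suffices to prove these.

Fix $x_0\in\Gamma$ and write $\varphi(x)=(y',y'')\in\R^\ell\times\R^{d-\ell}$. If $x\in\Omega$ is close to $x_0$, its nearest points in $\Gamma$ lie in $O$, so $\gamma(x)$ is comparable to $|y''|$. Intersect $(0,1)^d$ with a small open cube centered at $\varphi(x_0)$. The result is a box $P\times(0,r)^{d-\ell}$. Its preimage $U_{x_0}$ contains all points of $\Omega$ near $x_0$, and the comparison holds on $U_{x_0}$.

Let $v\in\fV_0$. For almost every $y'\in P$, Lemma~\ref{lem:cone} applies to $v\circ\varphi^{-1}(y',\cdot)$ on $A=(0,r)^{d-\ell}$, with $m=d-\ell$ and $c=0$. Integration in $y'$ gives $\|v\|_{L^p(U_{x_0};\beta+p)}\le C\|\nabla v\|_\beta$. By compactness of $\Gamma$, finitely many sets $U_{x_0}$ satisfy \eqref{eq:cover}, and \eqref{eq:near} follows.
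\end{proof}

\section{Discrete-to-continuum convergence of the graph energy}\label{sec:graph}

We return to finite $\Gamma$ and use one further published result \cite[Theorem 1]{Ha}. For every $f\in W^{1,p}(\Omega^*)$ there is $M\ge0$ with $\|M\|_{L^p}\le C\|f\|_{W^{1,p}}$ such that
\begin{equation}\label{eq:haj}
|f(x)-f(y)|\le|x-y|\,(M(x)+M(y))\qquad\text{for all $x,y$ outside a null set.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
\underline{Step 1: the kernel.} Assume $c_n\le\delta/4$, and put $d_n=\max\{d_\Gamma,\tau_n\}$. This function is comparable to $\gamma_n$, and $r_n\le d_n/3$. Both $r_n/\delta$ and $d_n$ are $1$-Lipschitz and at least $\tau_n$. Hence $T_n$ changes each of them by a factor within $c_n/2$ of $1$. If $k_n(x,y)\ne0$, then, apart from a null set,
\[
|x-y|\le r_n(T_nx)+c_n\tau_n\le(1+c_n/2+c_n/\delta)\,r_n(x)<\tfrac32r_n(x).
\]
On the set $Z_n=\{|x-y|<\frac32r_n(x)\}$ we have
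\begin{equation}\label{eq:kn}
k_n(x,y)\le Cd_n(x)^{-\beta}r_n(x)^{-d-p},\qquad |r_n(y)-r_n(x)|\le\tfrac12r_n(x),\qquad d_\Gamma(y)\le\tfrac32d_n(x).
\end{equation}

\underline{Step 2: a majorant independent of $n$.} Let $G$ be built from the values of $u$ on $\Gamma$ given by Proposition~\ref{prop:labels}. By Theorem~\ref{thm:nlhardy}, $u=G+v+\delta\eta h$ with
\[
\Lip G+\|v\|_{\fV_0}+\|h\|_\beta\le C\|u\|_{\fW_\delta}.
\]
Put $b=\beta/p\ge0$ and $f=d_\Gamma^{-b}v$. Then $f/d_\Gamma$ and $\nabla f$ have $L^p(\Omega)$ norms at most $C\|v\|_{\fV_0}$. Since $d\ge2$, almost every line in a given direction misses $\Gamma$, so $f\in W^{1,p}(\Omega^*)$. Take $M$ from \eqref{eq:haj} and set
\[
H=M+|f|/d_\Gamma+d_\Gamma^{-b}(|h|+\Lip G).
\]
As $\beta<d$, we have $\|H\|_{L^p}\le C\|u\|_{\fW_\delta}$. If $d_\Gamma(y)\le d_\Gamma(x)$, the inequality $1-t^b\le\max\{b,1\}(1-t)$ for $0<t\le1$ gives
\begin{align*}
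|v(x)-v(y)|&\le\big(d_\Gamma(x)^b-d_\Gamma(y)^b\big)|f(x)|+d_\Gamma(y)^b|f(x)-f(y)|\\
&\le C|x-y|\,d_\Gamma(x)^b\,(H(x)+H(y)).
\end{align*}
In the other case, exchange $x$ and $y$. Also $|G(x)-G(y)|\le|x-y|d_\Gamma(x)^bH(x)$ and $|\delta\eta h|\le r_nd_\Gamma^bH$. Together with \eqref{eq:kn}, these bounds give
\[
k_n(x,y)|u(x)-u(y)|^p\le Cr_n(x)^{-d}\,\mathbf 1_{Z_n}(x,y)\,\big(H(x)^p+H(y)^p\big).
\]

\underline{Step 3: passage to the limit.} Let $\eps\ge\tau_n$. On $Z_n$ the radii $r_n(x)$ and $r_n(y)$ are comparable, and $\eta(x)<\eps$ implies $\eta(y)<2\eps$. Integrating the term $H(x)^p$ first in $y$, and the term $H(y)^p$ first in $x$, we find
\begin{equation}\label{eq:tail}
\int_{\Omega\cap\{\eta<\eps\}}\int_\Omega k_n(x,y)|u(x)-u(y)|^p\dd y\dd x\le C\int_{\Omega\cap\{\eta<2\eps\}}H^p\dd x .
\end{equation}
Taking $\eps$ large proves the bound on $\cG_n(u)$.

Now fix $\eps>0$. On $\{\eta\ge\eps\}\times\Omega$ the kernels $k_n$ are uniformly bounded. They converge almost everywhere to the kernel of $p\,\cE_\delta$, because the monotone function $\rho$ has only countably many discontinuities. Since $\beta\ge0$, we have $u\in L^p(\Omega)$, so dominated convergence applies on this set. Letting $\eps\to0$ and using \eqref{eq:tail} completes the proof.
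\end{proof}

\begin{remark}
Theorem~\ref{thm:graph} differs from \cite[Theorem 1.5]{DS} in three details. The bound has no factor $\delta^{-p}$. The limit has a factor $p$, because $\cE_\delta$ contains $1/p$ and the graph energy does not. Finally, our threshold for $n$ depends on $\delta$. This is necessary: for fixed $n$ and a nonconstant linear $u$, the pairs in one cell of a transport map $T_n$ contribute a multiple of $\delta^{-d-p}$ to $\cG_n(u)$.
\end{remark}

\section{Conclusion}

The well-posedness and the local limit of the weighted nonlocal model follow from one splitting and one local Hardy inequality. The geometry of the domain and of the labeled set enters the argument only through that inequality and the description of the admissible class. Thus the conclusion of Theorem~\ref{thm:dim} holds for any bounded open set $\Omega$ and any nonempty compact $\Gamma$ disjoint from it for which Theorem~\ref{thm:hardy} is valid. The argument does not give a rate of convergence.

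\end{document}
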